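\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{On satisfying words with generators of a simple group}
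\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every group with two more generators than relators has a
homomorphism with dense image to $\mathrm{SU}(N)$ for all $N\geq2$ and to
$\mathrm{SO}(N)$ for all $N\geq3$. Nothing is assumed about the relators. A
one-relator group with at least four generators maps densely to every compact
connected semisimple Lie group.

As a consequence, a one-relator group with at least three generators maps onto
the Chevalley group $G(\F_p)$, of any prescribed type, for a set of primes $p$
of positive density. This contrasts with a theorem of Ab\'ert, by which one
relator can exclude any finite list of nonabelian simple quotients. We also show
that a compact Lie group is a dense image of all one-relator groups with
sufficiently many generators exactly when its group of components is solvable.
\end{abstract}

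\section{Introduction}

Let $w_1,\ldots,w_r$ be words in the free group on $x_1,\ldots,x_n$, where
$r\geq1$, and put
\begin{equation*}
\Gamma=\langle x_1,\ldots,x_n\mid w_1,\ldots,w_r\rangle .
\end{equation*}
A homomorphism from $\Gamma$ to a group $G$ is an $n$-tuple in $G$ that satisfies
all the $w_i$. We ask when such a tuple can be chosen to generate $G$ or, if $G$
is a Lie group, a dense subgroup of $G$.

For finite $G$ and one relator, solvability decides the matter. Ab\'ert \cite{abert}
proved that if $G$ is not solvable, then for every $n$ some word is satisfied by
no generating $n$-tuple of $G$. Nikolov and Segal \cite{ns} proved that if $G$ is
solvable, then the probability $P(G,w)$ of satisfying $w$ is bounded below
independently of $w$. So in that case every word is satisfied by a generating
tuple once $n$ is large.

Our main result says that simple Lie groups behave in the opposite way to finite
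simple groups. They cannot be excluded, and a very small surplus of generators
is enough.

\begin{theorem}
\label{main}Let $n\geq r+2$ and let $K$ be a compact connected semisimple Lie
group. Assume that
\begin{enumerate}
\item[(a)] if $K$ has a factor of type $C_\ell$ with $\ell\geq3$, then
$n\geq2r+1$ or $\ell(\ell+1)/2>r+1$;
\item[(b)] if $K$ has a factor of type $F_4$ or $E_8$, then $n\geq2r+1$;
\item[(c)] if $K$ has a factor of type $G_2$, then $n\geq2r+2$.
\end{enumerate}
Then there is a homomorphism $\Gamma\rightarrow K$ with dense image.
\end{theorem}

No condition arises from factors of type $A_\ell$, $B_\ell$, $D_\ell$, $E_6$ or
$E_7$. The hypothesis $n\geq r+2$ cannot be weakened, since $\Z^2$ has a
presentation with $n=r+1$ for every $r\geq1$. Recall that a group has
\emph{deficiency at least two} if it has a finite presentation with $n\geq r+2$.

\begin{corollary}
Every group of deficiency at least two maps densely to $\mathrm{SU}(N)$ for all
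$N\geq2$ and to $\mathrm{SO}(N)$ for all $N\geq3$. In particular, it has an
irreducible unitary representation of every finite degree.

Every one-relator group with at least three generators maps densely to each
compact connected semisimple Lie group without a factor of type $G_2$. With at
least four generators there is no exception.
\end{corollary}

Applied to a direct product, Ab\'ert's theorem gives a single relator that
excludes any finite list of nonabelian simple quotients. The next theorem shows
that no relator excludes all groups of a given Chevalley type. Here conditions
(b) and (c) disappear.

\begin{theorem}
\label{finite}Let $n\geq r+2$ and let $G$ be a simply connected Chevalley group
scheme with irreducible root system. If the type is $C_\ell$ with $\ell\geq3$,
assume condition (a); it holds automatically when $r\leq4$. Then there is a
homomorphism $\Gamma\rightarrow G(\C)$ with Zariski dense image. Moreover, for $p$
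in a set of primes of positive density, the number of surjections
$\Gamma\rightarrow G(\F_p)$ is at least
\begin{equation*}
(1-o(1))\,|G(\F_p)|^{\,n-r}\qquad(p\rightarrow\infty).
\end{equation*}
\end{theorem}

So for every word $w$ in $n\geq3$ letters and every type, a random $n$-tuple of
$G(\F_p)$ satisfies $w$ \emph{and} generates the group with probability at least
$(1-o(1))/|G(\F_p)|$, along a set of primes of positive density. The family
$\mathrm{PSL}_N(p)$, for any fixed $N\geq2$, and the family $E_8(p)$ each contain
infinitely many quotients of every group of deficiency at least two.

Our last result extends the dichotomy of Ab\'ert and Nikolov--Segal from finite
groups to all compact Lie groups. We write $K^0$ for the identity component of
$K$.

\begin{theorem}
\label{components}For a compact Lie group $K$ the following are equivalent.
\begin{enumerate}
\item[(i)] $K/K^0$ is solvable.
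\item[(ii)] There is $n_0$ such that every one-relator group with $n\geq n_0$
generators has a homomorphism to $K$ with dense image.
\end{enumerate}
\end{theorem}

The classical theorem on groups of deficiency at least two is due to B.~Baumslag
and Pride \cite{bp}: some subgroup of finite index maps onto a nonabelian free
group. Their subgroup is normal with cyclic quotient, so $\Gamma$ maps onto an
extension of a power of $A_5$ by a cyclic group. This already gives a negative
answer, for $n\geq3$, to Question 2 of \cite{abert}, which asks for a relator
excluding all nonsolvable groups with prescribed composition factors. However,
representations induced from a subgroup do not give dense images in connected
groups, or simple quotients of a prescribed type.

Representations of $\Gamma$ itself have been constructed under hypotheses on the
relators. If the matrix of exponent sums has rank $r$, then Theorem \ref{main}
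follows from the degree argument of Gerstenhaber and Rothaus \cite{gr}.
Fr{\o}yshov \cite{fro} obtained representations in $\mathrm{SO}(3)$ for
$2$-complexes with $b_2=1$ and a nonzero cup product. Klyachko and Thom \cite{kt}
solved two-variable equations in $\mathrm{SU}(p)$ whose content does not lie too
deep in the exponent-$p$ central series. Zariski dense representations were
studied for Fuchsian groups by Larsen and Lubotzky \cite{ll}, and for random
presentations by Becker, Breuillard and Varj\'u; see the survey \cite{bgl}. Over
$\C$, a dimension count suffices if $n$ is large compared with $r\dim G$. The
difficulty in our setting is that $n-r$ may equal $2$ while the relators lie
arbitrarily deep in the derived series. Then the word maps are null-homotopic and
vanish to high order at the identity.

The only properties of word maps used for Theorem \ref{main} are that they are
continuous and commute with automorphisms. We climb a chain of subalgebras fixed
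by commuting involutions, adding at each step a small perturbation transverse to
the conjugation orbit. A Borsuk--Ulam theorem then solves the equations on all
levels at once. Chains of subgroups were used to reach Zariski dense
representations by Larsen, Lubotzky and Marion \cite{llm}, and symmetry of word
maps is the basis of Howie's proof of the Scott--Wiegold conjecture \cite{howie}.
The passage from Zariski dense representations to finite quotients is a standard
form of strong approximation.

We leave two questions open.

\bigskip

\noindent\textbf{Question 1. }\textit{Does Theorem \ref{main} hold without
conditions (a), (b) and (c)?}

\bigskip

\noindent\textbf{Question 2. }\textit{Does a group of deficiency at least two map
onto $\mathrm{PSL}_2(p)$ for all sufficiently large primes $p$?}

\section{Proofs}

We fix some notation. A compact semisimple Lie algebra $\fk$ carries the inner
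product given by minus the Killing form. All its automorphisms are isometries,
and each $\mathrm{ad}X$ is skew-symmetric. Elements of $\fk^n$ are written
$X=(X_1,\ldots,X_n)$, and automorphisms act on them coordinatewise. The unit
sphere of a Euclidean space $U$ is $S(U)$.

Let $E=(\Z/2)^k$ with basis $e_1,\ldots,e_k$. A real representation of $E$ has
\emph{level $i$} if $e_i$ acts on it as $-1$ and $e_j$ acts trivially for all
$j>i$. Nothing is required of the $e_j$ with $j<i$.

The first lemma is a standard Borsuk--Ulam theorem, proved by the method of
Fadell and Husseini \cite{fh}.

\begin{lemma}
\label{bu}For $1\leq i\leq k$ let $U_i$ and $W_i$ be orthogonal representations
of $E$ of level $i$, with $\dim U_i>\dim W_i$. Then every continuous equivariant
map
\begin{equation*}
S(U_1)\times\cdots\times S(U_k)\rightarrow W_1\oplus\cdots\oplus W_k
\end{equation*}
has a zero.
\end{lemma}

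\begin{proof}
We use cohomology with coefficients in $\F_2$. We have
$H^*(BE)=\F_2[z_1,\ldots,z_k]$, where the $z_i$ are dual to the $e_i$. The top
Stiefel--Whitney class $\omega(U)$ of a representation $U$ is the product of its
characters, regarded as linear forms. If $U$ has level $i$, then $\omega(U)$
involves only $z_1,\ldots,z_i$ and is monic of degree $\dim U$ in $z_i$.

It follows that $\omega(U_1),\ldots,\omega(U_k)$ is a regular sequence. By the
Gysin sequence, applied $k$ times, the equivariant cohomology of the product of
spheres is
\begin{equation*}
\F_2[z_1,\ldots,z_k]/I,\qquad I=(\omega(U_1),\ldots,\omega(U_k)).
\end{equation*}
Order monomials lexicographically with $z_k>\cdots>z_1$. The generators of $I$
have the pairwise coprime leading monomials $z_i^{\dim U_i}$, so they form a
Gr\"obner basis. The leading monomial of $\omega(\bigoplus W_i)$ is
$\prod z_i^{\dim W_i}$, which is divisible by none of these. Hence
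$\omega(\bigoplus W_i)\notin I$.

An equivariant map without zeros would give a nowhere vanishing section of the
bundle with fibre $\bigoplus W_i$ over the Borel construction. This would force
$\omega(\bigoplus W_i)\in I$.
\end{proof}

The next lemma shows that a perturbation orthogonal to the conjugation orbit
enlarges the generated subalgebra.

\begin{lemma}
\label{grow}Let $\fh$ be a subalgebra of $\fk$, let $\fq\subseteq\fk$ be a
nontrivial irreducible $\fh$-submodule, and let $\fh'$ be the subalgebra
generated by $\fh$ and $\fq$. Let $C\subseteq\fh^n$ be a compact set of tuples,
each of which generates $\fh$. Then for all sufficiently small $\varepsilon>0$
the following holds. If $X\in C$ and $Y\in S(\fq^n)$ satisfy
\begin{equation}
\sum_{j=1}^n[X_j,Y_j]=0,\label{gauge}
\end{equation}
then $X+\varepsilon Y$ generates $\fh'$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\varepsilon_m\rightarrow0$ and pairs $(X^m,Y^m)$ as
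in the statement such that $X^m+\varepsilon_mY^m$ generates a proper subalgebra
$\fm_m$ of $\fh'$. Passing to a subsequence, we may assume that
$(X^m,Y^m)\rightarrow(X,Y)$ and that the $\fm_m$ converge in a Grassmannian to a
proper subalgebra $\fm$ of $\fh'$. The pair $(X,Y)$ satisfies (\ref{gauge}).
Since $\fm$ contains all the $X_j$, it contains $\fh$.

For a Lie polynomial $f$ in $n$ variables put
\begin{equation*}
Df=\frac{d}{dt}\Big|_{t=0}f(X+tY)\in\fq .
\end{equation*}
We claim that there is $f$ with $f(X)=0$ and $Df\neq0$. Otherwise
$f(X)\mapsto Df$ is a well-defined $1$-cocycle $\fh\rightarrow\fq$ sending $X_j$
to $Y_j$. The Casimir operator of $\fh$, formed with the invariant inner product,
is negative definite on $\fq$, so $H^1(\fh,\fq)=0$. Hence $Y_j=[X_j,v]$ for some
$v\in\fq$ and all $j$. But then
\begin{equation*}
1=\sum_j\langle Y_j,[X_j,v]\rangle=-\Big\langle\sum_j[X_j,Y_j],v\Big\rangle=0 .
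\end{equation*}
This proves the claim.

Take such an $f$, and take Lie polynomials $g_1,\ldots,g_s$ whose values at $X$
form a basis of $\fh$. For large $m$ their values at $X^m$ also form a basis, so
$f(X^m)=\sum_ac_{a,m}g_a(X^m)$ with $c_{a,m}\rightarrow0$. The polynomial
$f_m=f-\sum_ac_{a,m}g_a$ vanishes at $X^m$, and therefore
\begin{equation*}
\varepsilon_m^{-1}f_m(X^m+\varepsilon_mY^m)\rightarrow Df .
\end{equation*}
The left side lies in $\fm_m$. So $\fm$ contains a nonzero vector of $\fq$. By
irreducibility it contains $\fq$, and hence $\fm=\fh'$, a contradiction.
\end{proof}

Suppose that $E$ acts on $\fk$ by automorphisms, with no nonzero fixed vector.
Let $\fk_i$ be the subalgebra fixed by $e_{i+1},\ldots,e_k$, and let $V_i$ be the
$(-1)$-eigenspace of $e_i$ on $\fk_i$. Then
\begin{equation*}
\fk_0=0,\qquad\fk_i=\fk_{i-1}\oplus V_i,\qquad\fk_k=\fk,
\end{equation*}
and $V_i$ has level $i$. By a \emph{tower} in $\fk$ we mean such an action
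together with $E$-invariant subspaces $\fq_i\subseteq V_i$ for which the
following hold. Here $\fh_i$ denotes the subalgebra generated by
$\fq_1,\ldots,\fq_i$.
\begin{itemize}
\item $\dim\fq_1=1$.
\item For $i\geq2$, the space $\fq_i$ is a nontrivial irreducible
$\fh_{i-1}$-module.
\item $\fh_k=\fk$.
\end{itemize}
We call the tower \emph{admissible} if
\begin{equation}
n>r\dim V_1\qquad\text{and}\qquad(n-1)\dim\fq_i>r\dim V_i\quad(2\leq i\leq k).
\label{adm}
\end{equation}
Note that when $\fq_i=V_i$, the $i$-th inequality follows from $n\geq r+2$.

\begin{lemma}
\label{zero}Suppose that $\fk$ has an admissible tower. Let $B\subseteq\fk^n$ be
an open ball around $0$ and let $\Phi:B\rightarrow\fk^r$ be continuous and
$E$-equivariant. Then $\Phi$ vanishes at a tuple that generates $\fk$.
\end{lemma}

\begin{proof}
We choose positive numbers $\varepsilon_1,\ldots,\varepsilon_k$ in turn, with sum
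smaller than the radius of $B$. The set $C_1=\varepsilon_1S(\fq_1^n)$ is compact
and consists of tuples generating $\fh_1$. Given a compact set $C_{i-1}$ of
tuples generating $\fh_{i-1}$, put
\begin{equation*}
C_i=\Big\{X+\varepsilon_iY\ \Big|\ X\in C_{i-1},\ Y\in S(\fq_i^n),\
\sum_j[X_j,Y_j]=0\Big\}.
\end{equation*}
This set is compact. By Lemma \ref{grow} it consists of tuples generating $\fh_i$
if $\varepsilon_i$ is small enough.

For $(Y^1,\ldots,Y^k)\in S(\fq_1^n)\times\cdots\times S(\fq_k^n)$ put
\begin{equation*}
X^i=\varepsilon_1Y^1+\cdots+\varepsilon_iY^i\in\fh_i^n,\qquad
\mu_i=\sum_j[X^{i-1}_j,Y^i_j]\in\fq_i\quad(i\geq2).
\end{equation*}
The map $(Y^1,\ldots,Y^k)\mapsto(\Phi(X^k),\mu_2,\ldots,\mu_k)$ is continuous and
equivariant. Its target is $W_1\oplus\cdots\oplus W_k$, where $W_1=V_1^r$ and
$W_i=V_i^r\oplus\fq_i$ for $i\geq2$. Both $W_i$ and $\fq_i^n$ have level $i$, and
(\ref{adm}) says that $\dim\fq_i^n>\dim W_i$.

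By Lemma \ref{bu} the map has a zero. At this zero all $\mu_i$ vanish, so
$X^i\in C_i$ for every $i$, by induction. Thus $X^k$ generates $\fk$ and
$\Phi(X^k)=0$.
\end{proof}

To construct towers we use standard facts on symmetric pairs, for which see
\cite[Chapters VIII and X]{hel}. If $e$ is an automorphism of order two of a
simple compact Lie algebra $\fa$, then its $(-1)$-eigenspace generates $\fa$ and
is a nontrivial irreducible module for the fixed subalgebra. If an involution of
$\fa\oplus\fa$ has a simple fixed subalgebra, then it swaps the summands, and
again its $(-1)$-eigenspace is a nontrivial irreducible module.

Fix a maximal torus $T$ of the adjoint group of $\fk$, simple roots
$\alpha_1,\ldots,\alpha_\ell$, and a Chevalley basis adapted to $\fk$ with root
vectors $v_\alpha$. Write each root as $\alpha=\sum m_j(\alpha)\alpha_j$. The
Chevalley involution $\theta$ inverts $T$, and its fixed subalgebra has the basis
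$u_\alpha=v_\alpha-v_{-\alpha}$ ($\alpha>0$). This subalgebra is as follows.
\begin{center}
\begin{tabular}{c|cccc}
type & $A_m$ & $C_3$ & $D_5$ & $G_2$\\ \hline
$\fk^\theta$ & $\so(m+1)$ & $\fu(3)$ & $\so(5)\oplus\so(5)$ & $\su(2)\oplus\su(2)$
\end{tabular}

\medskip

\begin{tabular}{c|cccc}
type & $F_4$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$\fk^\theta$ & $\fsp(3)\oplus\su(2)$ & $\fsp(4)$ & $\su(8)$ & $\so(16)$
\end{tabular}
\end{center}
Let $t_j\in T$ be the involution with $\alpha_j(t_j)=-1$ and $\alpha_i(t_j)=1$
for $i\neq j$. It commutes with $\theta$ and multiplies $u_\alpha$ by
$(-1)^{m_j(\alpha)}$.

\begin{lemma}
\label{towers}Let $\fk$ be a simple compact Lie algebra. If $n\geq r+2$ and
conditions (a), (b), (c) hold for the type of $\fk$, then $\fk$ has an admissible
tower.
\end{lemma}

\begin{proof}
We take $\fq_i=V_i$ unless we say otherwise.

\emph{The algebra $\so(N)$.} For $1\leq i\leq N-1$ let $e_i$ be conjugation by
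the reflection in the $(i+1)$-th coordinate. Then $\fk_i=\so(i+1)$, and $V_i$ is
the natural module $\R^i$ of $\so(i)$. This is an admissible tower.

\emph{The algebra $\su(N)$.} Take the same $e_1,\ldots,e_{N-1}$ and let $e_N$ be
complex conjugation. Its fixed subalgebra is $\so(N)$, and we again get an
admissible tower.

\emph{The algebra $\fsp(\ell)$, $\ell\geq3$.} Realize it by skew-Hermitian
quaternionic matrices, so that
\begin{equation*}
\fsp(\ell)=\so(\ell)\oplus\Sigma\mathbf{i}\oplus\Sigma\mathbf{j}\oplus
\Sigma\mathbf{k},
\end{equation*}
where $\Sigma$ is the space of real symmetric matrices, of dimension
$m=\ell(\ell+1)/2$. Take $e_1,\ldots,e_{\ell-1}$ as for $\so(\ell)$, and let
$e_\ell$ and $e_{\ell+1}$ be conjugation by $\mathbf{j}$ and by $\mathbf{i}$,
respectively. Then $\fk_{\ell-1}=\so(\ell)$, $\fk_\ell=\fu(\ell)$ and
$V_\ell=\Sigma\mathbf{i}$. Let $\fq_\ell$ be the traceless part of $V_\ell$, so
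that $\fh_\ell=\su(\ell)$.

As an $\su(\ell)$-module, $V_{\ell+1}$ is $\mathrm{Sym}^2\C^\ell$. This is
irreducible over $\R$, because it is irreducible over $\C$ and not self-dual. It
generates $\fk$. The only inequality to check is $(n-1)(m-1)>rm$, and it follows
from either alternative in (a).

\medskip

For the exceptional types we take $k=\ell+1$, $e_j=t_j$ for $j\leq\ell$, and
$e_{\ell+1}=\theta$. For $i\leq\ell$ the subalgebra $\fk_i$ is then spanned by
the $u_\alpha$ for which $m_{i+1}(\alpha),\ldots,m_\ell(\alpha)$ are all even.
Every root has an odd coefficient, so $\fk_0=0$. Let $\Psi_i$ be the root system
with base $\alpha_1,\ldots,\alpha_i$, and let $\gamma$ be the highest root.

\emph{Types $E_6$ and $E_7$.} Number the simple roots so that
$\Psi_1,\Psi_2,\ldots$ have types $A_1,A_2,A_3,A_4,D_5,E_6,E_7$. Then
$m_i(\alpha)\leq1$ for all $\alpha\in\Psi_i$. By descending induction, $\fk_i$ is
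spanned by the $u_\alpha$ with $\alpha\in\Psi_i$. So $\fk_1,\fk_2,\ldots$ are
\begin{equation*}
\so(2)\subset\so(3)\subset\so(4)\subset\so(5)\subset\so(5)\oplus\so(5)
\subset\fsp(4)\subset\su(8),
\end{equation*}
followed by $\fk$, where for $E_6$ the term $\su(8)$ is omitted. Each step is a
symmetric pair of one of the two kinds recalled above. This gives an admissible
tower.

\emph{Type $E_8$.} Continue the same numbering. The only positive root with
$m_8\geq2$ is $\gamma$, and $(m_7(\gamma),m_8(\gamma))=(3,2)$. So
$\fk_1,\ldots,\fk_6$ are as before, while
\begin{equation*}
\fk_7=\su(8)\oplus\R u_\gamma,\qquad\fk_8=\so(16).
\end{equation*}
Let $\fq_7=V_7\cap\su(8)$. It is irreducible under $\fh_6=\fsp(4)$, as in type
$E_7$, and $\fh_7=\su(8)$. We have $\dim\fq_7=27$ and $\dim V_7=28$.

The symmetric pair $(\fk_8,\fk_7)$ is $(\so(16),\fu(8))$. So $V_8$ is
$\Lambda^2\C^8$, which is not self-dual and hence is irreducible over $\R$ under
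$\su(8)$. It generates $\so(16)$, and the last step is the symmetric pair
$(\fk,\so(16))$. The inequality $27(n-1)>28r$ follows from (b).

\emph{Type $F_4$.} Number the simple roots so that $\Psi_1,\ldots,\Psi_4$ have
types $A_1,A_2,C_3,F_4$. The only positive root with $m_4\geq2$ is $\gamma$, and
$(m_3(\gamma),m_4(\gamma))=(3,2)$. On $\Psi_3$ we have $m_3\leq1$. So
$\fk_1,\ldots,\fk_4$ are
\begin{equation*}
\so(2)\subset\so(3)\subset\fu(3)\oplus\R u_\gamma\subset\fsp(3)\oplus\su(2).
\end{equation*}
Let $\fq_3=V_3\cap\su(3)$, where $\su(3)=[\fk_3,\fk_3]$. It is irreducible under
$\so(3)$ and $\fh_3=\su(3)$. We have $\dim\fq_3=5$ and $\dim V_3=7$.

The involution $e_4$ preserves both simple ideals of $\fk_4$. From the structure
of $\fk_3$, its fixed subalgebra in $\fsp(3)$ is $\fu(3)$. Let
$\fq_4=V_4\cap\fsp(3)$. As in the symplectic case, it is irreducible under
$\su(3)$ and $\fh_4=\fsp(3)$. We have $\dim\fq_4=12$ and $\dim V_4=14$.

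Finally, $V_5\otimes\C$ is the tensor product of a $14$-dimensional irreducible
$\fsp(3)$-module of quaternionic type with the natural $\su(2)$-module. So $V_5$
is irreducible over $\R$ under $\fsp(3)$, and it generates $\fk$. The inequalities
$5(n-1)>7r$ and $12(n-1)>14r$ follow from (b).

\emph{Type $G_2$.} Let $\alpha_1$ be the short simple root. The positive roots
with even $m_2$ are $\alpha_1$ and $3\alpha_1+2\alpha_2$, so $V_1$, $V_2$, $V_3$
have dimensions $2$, $4$, $8$. We have $\fk_2=\fs\oplus\fs'$ with
$\fs\cong\fs'\cong\su(2)$, and $V_3\otimes\C=\C^4\otimes\C^2$, where $\fs$ acts
irreducibly on $\C^4$ and $\fs'$ acts irreducibly on $\C^2$. This distinguishes
$\fs$ from $\fs'$, so $E$ preserves $\fs$.

Since $\dim\fk_1=2$, the involution $e_2$ is nontrivial on $\fs$. Thus
$\fq_1=\fs\cap V_1$ is a line, and $\fq_2=\fs\cap V_2$ is a plane on which it acts
irreducibly. So $\fh_2=\fs$. The module $\C^4$ is of quaternionic type, so $V_3$
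is irreducible over $\R$ under $\fs$, and it generates $\fk$. The inequalities
$n>2r$ and $2(n-1)>4r$ follow from (c).
\end{proof}

We will pass from Lie algebras to groups by the following result of Breuillard
and Gelander \cite[Theorem 2.1]{bg}, which goes back to Kuranishi.

\begin{lemma}
\label{kura}Let $K$ be a connected semisimple Lie group. There is a neighborhood
of $0$ in its Lie algebra such that whenever $X_1,\ldots,X_n$ lie in this
neighborhood and generate the Lie algebra, the elements
$\exp X_1,\ldots,\exp X_n$ generate a dense subgroup of $K$.
\end{lemma}

We can now prove the main theorem.

\bigskip

\begin{proof}[Proof of Theorem \ref{main}]
Let $\fk$ be the Lie algebra of $K$. On a small ball around $0$ in $\fk^n$ define
\begin{equation*}
\Phi(X)=\big(\log w_b(\exp X_1,\ldots,\exp X_n)\big)_{1\leq b\leq r}\in\fk^r .
\end{equation*}
This map is given by the Campbell--Hausdorff series. So it commutes with all
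automorphisms of $\fk$, and it is the direct sum of the corresponding maps for the
simple ideals $\fk^{(1)},\ldots,\fk^{(s)}$ of $\fk$.

By Lemmas \ref{zero} and \ref{towers}, each $\fk^{(a)}$ has generating tuples
$X^{(a)}$ arbitrarily close to $0$ with $\Phi(X^{(a)})=0$. Choose them small and
with pairwise different norms, and put $X=X^{(1)}+\cdots+X^{(s)}$. Then
$\Phi(X)=0$.

The subalgebra generated by $X$ projects onto every simple ideal. If it were
proper, then by Goursat's lemma some isomorphism $\fk^{(a)}\rightarrow\fk^{(b)}$
with $a\neq b$ would carry $X^{(a)}$ to $X^{(b)}$. This is impossible, as
isomorphisms preserve the Killing form. So $X$ generates $\fk$. The assignment
$x_j\mapsto\exp X_j$ defines a homomorphism $\Gamma\rightarrow K$, and its image
is dense by Lemma \ref{kura}.
\end{proof}

Over $\C$ we can remove conditions (b) and (c) by deforming a representation with
finite image. Recall that $\mathrm{Hom}(\Gamma,G(\C))$ is a fibre of a morphism
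$G^n\rightarrow G^r$. Hence each of its irreducible components has dimension at
least $(n-r)\dim G$.

\begin{lemma}
\label{jordan}Let $n\geq r+2$ and let $G$ be of type $G_2$, $F_4$ or $E_8$. Then
there is a homomorphism $\Gamma\rightarrow G(\C)$ with Zariski dense image.
\end{lemma}

\begin{proof}
Let $(p,q)$ be $(2,7)$, $(3,13)$ or $(5,31)$, respectively. Then $q=p^2+p+1$ is a
prime larger than the rank of $G$. By Alekseevskii \cite{alek}, see also
\cite{clss}, the group $G(\C)$ has a subgroup $J\cong(\Z/p)^3$ whose normalizer
is finite and induces $\mathrm{SL}_3(p)$ on $J$. In particular, $J$ fixes no
nonzero vector in the Lie algebra $\fg$.

Take an element $c$ of order $q$ in the normalizer that acts nontrivially on $J$,
and put $A=J\langle c\rangle$. We may identify $J$ with $\F_{p^3}$ so that $c$
acts as multiplication by an element of order $q$. This action is irreducible
over $\F_p$, and $\langle c\rangle$ permutes the nontrivial characters of $J$
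freely. Therefore every $A$-submodule of $\fg$ has dimension divisible by $q$.

We claim that $A$ preserves no nonzero proper subalgebra of $\fg$. Let $\fm$ be a
minimal nonzero $A$-invariant subalgebra. It is abelian or semisimple.

Suppose that $\fm$ is abelian. Its nilpotent elements form an invariant subspace
$\fn$. If $\fn=0$, then taking semisimple parts embeds $\fm$ in a Cartan
subalgebra, and $\dim\fm<q$, a contradiction. If $\fn\neq0$, then $A$ normalizes
the unipotent group $\exp\fn$, so it lies in a proper parabolic subgroup by the
Borel--Tits theorem \cite{bt}. Being finite, $A$ lies in a Levi subgroup. The
center of that subgroup has positive dimension, so $A$ fixes a nonzero vector of
$\fg$. This is again a contradiction.

So $\fm$ is semisimple, with fewer than $q$ simple ideals. As $A$ is generated by
elements of order $q$, it preserves each of them, and $\fm$ is simple. Among the
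simple Lie algebras of rank at most that of $\fg$, only $\fg$ itself has dimension
divisible by $q$. The claim follows.

Next we map $\Gamma$ onto $A$. Since $n>r$, there is a surjection
$\Gamma\rightarrow\langle c\rangle$. A cocycle $\Gamma\rightarrow\F_{p^3}$ for the
resulting action is given by $n$ values subject to $r$ linear equations over
$\F_{p^3}$. So the cocycles form a space of dimension at least $2$, while the
coboundaries form a line. A cocycle that is not a coboundary gives a homomorphism
$\rho_0:\Gamma\rightarrow A$ whose image maps onto $\langle c\rangle$ and is not a
conjugate of $\langle c\rangle$. By Sylow's theorem the image meets $J$
nontrivially, and by irreducibility it is $A$.

Let $R$ be an irreducible component of $\mathrm{Hom}(\Gamma,G(\C))$ through
$\rho_0$. Then $\dim R\geq2\dim G$. The representations that preserve some nonzero
proper subalgebra of $\fg$ form a closed set, because Grassmannians are complete.
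This set does not contain $\rho_0$. The representations with finite image form
countably many conjugacy classes, each of dimension at most $\dim G$. Since $\C$
is uncountable, some $\rho\in R$ lies in neither set. The Lie algebra of the
Zariski closure of $\rho(\Gamma)$ is nonzero and invariant, so it is $\fg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
A dense subgroup of the compact form of $G$ is Zariski dense in $G(\C)$. So
Theorem \ref{main} and Lemma \ref{jordan} give a Zariski dense
$\rho:\Gamma\rightarrow G(\C)$ in all cases. Put $d=\dim G$.

By Jordan's theorem there is an integer $M$, depending only on $d$, such that
$M$-th powers commute in every finite subgroup of $\mathrm{GL}_d$ whose order is
not divisible by the characteristic. The $M$-th power map of $G$ is dominant, so
there are words $a,b$ with $\Ad\,\rho([a^M,b^M])\neq1$. By Burnside's theorem
there are words $y_1,\ldots,y_{d^2}$ such that the $\Ad\,\rho(y_i)$ span
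$\mathrm{End}(\fg)$.

These two conditions define an open subscheme $U$ of $\mathrm{Hom}(\Gamma,G)$ over
$\Z$, and $U(\C)$ is not empty. Choose an irreducible component of $U_\C$. It is
defined over a number field $L$ and has dimension $\delta\geq(n-r)d$. The primes
$p$ that split completely in $L$ have positive density. For all but finitely many
of them, the component reduces to a geometrically irreducible subvariety of
$U_{\F_p}$ of dimension $\delta$. The Lang--Weil estimate gives
\begin{equation*}
|U(\F_p)|\geq(1-o(1))p^\delta\geq(1-o(1))|G(\F_p)|^{\,n-r}.
\end{equation*}
It remains to show that for large $p$ every point of $U(\F_p)$ is a surjection
onto $G(\F_p)$.

Let $H\leq\mathrm{GL}_d(\F_p)$ be the image of such a homomorphism in the adjoint
representation. By the definition of $U$, the group $H$ is absolutely irreducible
and its order is divisible by $p$. Let $\widetilde H$ be the algebraic group
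generated by the one-parameter groups $t\mapsto\exp(t\log u)$, where $u\in H$ has
order $p$. Nori's theorem \cite[Theorem B]{nori} states that, for $p$ large in
terms of $d$, the elements of order $p$ in $H$ and in $\widetilde H(\F_p)$
generate the same group.

For large $p$ these one-parameter groups consist of automorphisms of the Lie
algebra, so $\widetilde H$ lies in the adjoint group $G_{\mathrm{ad}}$. Its Lie
algebra is nonzero and $H$-invariant, hence $\widetilde H=G_{\mathrm{ad}}$.
Therefore $H$ contains the subgroup of $G_{\mathrm{ad}}(\F_p)$ generated by the
elements of order $p$, which is $\Ad\,G(\F_p)$. Since $G(\F_p)$ is a perfect
central extension of this group, the homomorphism is onto.
\end{proof}

For disconnected groups we need involutions that commute with a given group of
outer automorphisms. By a \emph{pinning} of a compact semisimple Lie algebra we
mean a maximal torus, a base, and a choice of simple root vectors belonging to an
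adapted Chevalley basis. The adjoint group acts simply transitively on the
pinnings.

\begin{lemma}
\label{pinned}Let a group $F$ act on a compact semisimple Lie algebra $\fs$,
preserving a pinning. Then there is an elementary abelian $2$-group of
automorphisms of $\fs$ that commutes with $F$ and fixes no nonzero vector.
\end{lemma}

\begin{proof}
We may treat each $F$-orbit of simple ideals separately. An automorphism of one
ideal that commutes with its stabilizer extends, by transport along $F$, to an
automorphism of the sum of the orbit that commutes with $F$. So we may assume that
$\fs$ is simple and that $F$ is a group of diagram automorphisms.

For each orbit $O$ of $F$ on the simple roots put $t_O=\prod_{j\in O}t_j$. The
$t_O$ and $\theta$ commute with each other and with $F$. Their common fixed space
is spanned by the $u_\alpha$ for which all the sums $\sum_{j\in O}m_j(\alpha)$ are
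even. These sums are the coordinates of the image of $\alpha$ in the restricted
root system, with respect to its base. They are all even only if that image is
twice a root.

This happens only in type $A_{2m}$, with $F=\langle\tau\rangle$ of order two and
$\alpha=\beta+\tau\beta$ for a root $\beta$. In that case $v_\alpha$ is a multiple
of $[v_\beta,\tau v_\beta]$, and similarly for $-\alpha$. So
$\tau u_\alpha=-u_\alpha$, and it suffices to add $\tau$ to our group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{components}]
A homomorphism with dense image in $K$ induces a surjection onto $K/K^0$. So (ii)
implies (i), by Ab\'ert's theorem.

Assume (i). Write the Lie algebra of $K$ as $\fz\oplus\fs$, with $\fz$ its center
and $\fs$ semisimple. Let $P$ be the stabilizer in $K$ of a pinning of $\fs$. Then
$K=K^0P$ and $P\cap K^0=Z(K^0)$. So $P$ is solvable and $P^0$ is a torus. The
class of $P$ in $H^2(P/P^0,P^0)$ is killed by $N=|P/P^0|$, so it comes from the
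$N$-torsion subgroup of $P^0$. Hence there is a finite solvable subgroup $F\leq P$
with $K=K^0F$.

Let $\Gamma=\langle x_1,\ldots,x_n\mid w\rangle$. By \cite{ns}, $P(F,w)$ is
bounded below independently of $w$ and $n$, while the proportion of $n$-tuples
that do not generate $F$ tends to $0$. So, as observed in \cite{abert}, there is a
surjection $\rho_0:\Gamma\rightarrow F$ once $n$ is large in terms of $F$. If two
generators have the same nontrivial image, a Nielsen move makes the image of one
of them trivial. After changing the free basis we may therefore assume that
$\rho_0(x_j)=1$ for $j\leq m$, where $m=n-|F|$. We take $n$ so large that
\begin{equation*}
m>2\dim\fs\qquad\text{and}\qquad m>\dim\fz .
\end{equation*}

For $Z\in\fz^m$ and $Y\in\fs^m$ substitute $\exp(Z_j+Y_j)$ for $x_j$ when
$j\leq m$, and $\rho_0(x_j)$ for $x_j$ when $j>m$. Since $\rho_0$ satisfies $w$,
the value of $w$ is a fixed product of terms $\exp(\pm\Ad(g)(Z_j+Y_j))$ with
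$g\in F$. For small $Y$ it thus has the form
\begin{equation*}
\exp\Lambda(Z)\cdot\exp\Phi(Y).
\end{equation*}
Here $\Lambda:\fz^m\rightarrow\fz$ is linear, and $\Phi$ is a continuous map into
$\fs$ that commutes with every automorphism of $\fs$ centralizing $\Ad F$. In
particular, $\Phi$ commutes with the group $E$ given by Lemma \ref{pinned}.

Put $d=\dim\fs$ and suppose that $d>0$. Regard $Y$ as a linear map
$\R^m\rightarrow\fs$. For small $\varepsilon>0$, the tuples with
$YY^*=\varepsilon^2\,\mathrm{Id}$ form an $E$-invariant Stiefel manifold $\Omega$.
It is $(m-d-1)$-connected, hence $d$-connected. So $H^d(BE;\F_2)$ injects into the
equivariant cohomology of $\Omega$. The class $\omega(\fs)$ is a product of $d$
nonzero linear forms, so it is nonzero there. Hence $\Phi(Y)=0$ for some
$Y\in\Omega$. This tuple spans $\fs$, and by Lemma \ref{kura} the elements
$\exp Y_j$ generate a dense subgroup of $K^0/Z(K^0)$. If $d=0$, take $Y=0$.

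For a nontrivial character $\chi$ of the torus $K^0/[K^0,K^0]$, the set of
$Z\in\fz^m$ with $\chi(\exp Z_j)=1$ for all $j$ is a countable union of affine
subspaces of codimension $m$. The kernel of $\Lambda$ has codimension less than
$m$, so it contains a tuple $Z$ outside all these sets. Then the elements
$\exp Z_j$ generate a dense subgroup of this torus.

With these $Y$ and $Z$ our substitution satisfies $w$ and defines a homomorphism
$\rho:\Gamma\rightarrow K$. The Lie algebra of the closure of
$\langle\rho(x_1),\ldots,\rho(x_m)\rangle$ projects onto both $\fs$ and $\fz$. Its
derived algebra is therefore $\fs$, and so it equals $\fz\oplus\fs$. Thus the
closure of $\rho(\Gamma)$ contains $K^0$. It also contains $F$, so it is $K$.
\end{proof}

\end{document}
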